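\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\ex}{ex}
\newcommand{\ind}{\text{-}\mathrm{ind}}
\newcommand{\exi}[3]{\ex(#1, \{#2, #3\ind\})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the induced\\ K\H{o}v\'ari--S\'os--Tur\'an theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Loh, Tait, Timmons, and Zhou proved that an $n$-vertex $K_r$-free graph with
no induced $K_{s,t}$ has $O(n^{2-1/s})$ edges, with an explicit constant. We
prove their theorem, with a smaller constant, by one double count over the
subsets of a maximum independent set. The only result quoted in the proof is
the Erd\H{o}s--Szekeres bound on Ramsey numbers. For $s\le t$, their estimate
on the number of cliques, which was the main ingredient of the original
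proof, follows as a corollary.
\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges in an $n$-vertex
graph that does not contain $H$ as a subgraph. The basic estimate for
bipartite $H$ is due to K\H{o}v\'ari, S\'os, and Tur\'an \cite{kst}, who
showed that $\ex(n,K_{s,t})=O(n^{2-1/s})$ by counting stars in two ways.

Complete graphs show that no such estimate holds when $K_{s,t}$ is excluded
only as an induced subgraph. Loh, Tait, Timmons, and Zhou \cite{lttz} found
that large cliques are the only obstruction. They introduced the
\emph{induced Tur\'an number} $\exi{n}{H}{F}$, the largest number of edges in
an $n$-vertex graph with no copy of $H$ and no induced copy of $F$, and their
main theorem is the following.

\begin{theorem}[Loh, Tait, Timmons, and Zhou \cite{lttz}]\label{lttz theorem}
Let $r$, $s$, and $t$ be positive integers. Every $n$-vertex $K_r$-free graph
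$G$ with no induced $K_{s,t}$ satisfies
\[
e(G)\le n^{2-1/s}4^s\left((r+t)^{t/s}+(r+s)+2(r+t)^{t(s+1)/s^2}(r+s)\right)
+2\cdot 4^s n.
\]
\end{theorem}

In this paper we give a short proof of Theorem \ref{lttz theorem}, including
its constant, for all values of $r$, $s$, $t$, and $n$.

\subsection{Earlier proofs}

The proof of Theorem \ref{lttz theorem} in \cite{lttz} counts independent
$s$-sets inside neighborhoods. A Ramsey multiplicity lemma supplies many
$s$-sets that are either independent or complete. The complete ones are then
controlled by a separate theorem on clique counts, which needs a second
supersaturation argument and a second double count.

There are other routes to the order of magnitude. The same paper contains a
quick deduction from the dependent random choice lemma, with a constant of
order at least the Ramsey number $R(r,t)$. Nikiforov, Tait, and Timmons
\cite{ntt} proved a spectral version for $t\ge s\ge 2$, which gives the
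constant $\frac12R(r,t)^{2/s}R(r,s)$. Neither bound implies Theorem
\ref{lttz theorem}. Indeed, for fixed $s=t\ge4$ and large $r$, the constant in
that theorem has order $r^{2+1/s}$, whereas
$R(r,s)=\Omega((r/\log r)^{5/2})$ by a result of Spencer \cite{spencer}.
Dependent random choice has also been used to treat more general induced
subgraphs, by Hunter, Milojevi\'c, Sudakov, and Tomon \cite{hmst} and by
Buci\'c, Chudnovsky, and Codsi \cite{bcc}.

The work closest to ours concerns $s=2$. Gy\'arf\'as, Hubenko, and Solymosi
\cite{ghs} found large cliques in graphs with no induced $K_{2,2}$ by
examining neighborhoods in a maximum independent set, and their method was
extended to $K_{2,t}$ in \cite{lttz}. That argument has two cases, depending
on the size of the independence number. Holmsen \cite{holmsen} and Illingworth
\cite{illingworth} later obtained better bounds for $s=2$ by counting
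non-edges in neighborhoods. For general $s$, common neighborhoods of
$s$-subsets of a maximum independent set appear in work of Cheng and Xu
\cite{cx} on a different problem.

\subsection{New results}

We prove the following stronger form of Theorem \ref{lttz theorem}.

\begin{theorem}\label{main theorem}
Let $r$, $s$, and $t$ be positive integers, let $k=\max\{s,t\}$, and let
$R=R(r,k)$. If $G$ is a $K_r$-free graph on $n\ge1$ vertices with no induced
$K_{s,t}$, then
\[
\delta(G)\le sR^{1/s}n^{1-1/s}
\qquad\text{and}\qquad
e(G)\le sR^{1/s}n^{2-1/s}.
\]
\end{theorem}

The earlier proofs for general $s$ have to find independent $s$-sets, and they
pay for this in the constant. We count only subsets of one maximum independent
set $I$, so independence is automatic. The use of $I$, and the exchange
argument for vertices with few neighbors in $I$, come from the proofs for
$s=2$ in \cite{ghs,lttz}. The use of convexity is that of \cite{kst}. The new
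step is to put the vertices with fewer than $s$ neighbors in $I$ into the same
count as all the others. Both sides of the count are then proportional to
$|I|^s$, and so we never need to know how large $I$ is.

The bound on the minimum degree also controls the number $t_m(G)$ of cliques
of order $m$. For $s\le t$ this recovers the clique-counting theorem of
\cite{lttz}, whose statement is \eqref{lttz cliques} below with an additional
term $(r+s)^sn^{m-1}$ on the right.

\begin{corollary}\label{clique corollary}
Under the hypotheses of Theorem \ref{main theorem}, for every $m\ge1$,
\[
t_m(G)\le\frac{(sR^{1/s})^{m-1}}{(m-1)!}\,n^{m-\frac{m-1}{s}}.
\]
In particular, if $s\le t$, then
\begin{equation}\label{lttz cliques}
m\cdot t_m(G)\le 2(r+t)^{tm/s}(r+s)^s\,n^{m-\frac{m-1}{s}}.
\end{equation}
\end{corollary}

\subsection{A sharper constant}

With slightly more care, the factor $s$ can be replaced by an absolute
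constant, and $K_r$ by an arbitrary graph.

\begin{theorem}\label{sharper theorem}
Let $s$ and $t$ be positive integers and let $k=\max\{s,t\}$. If $H$ is a
graph with at least two vertices and $z\in V(H)$, then
\[
\exi{n}{H}{K_{s,t}}\le 3\,R(H-z,K_k)^{1/s}\,n^{2-1/s}.
\]
\end{theorem}

For $s=2$, Illingworth \cite{illingworth} proved a bound of this form with
$t/(2\sqrt{t-1})$ in place of $3$, and asked whether his ideas extend to
general $s$. Theorem \ref{sharper theorem} gives such a bound for every $s$,
by a different method.

\subsection{Notation and organization}

We write $N(v)$ for the neighborhood of a vertex $v$ and $d(v)$ for its
degree, and $e(G)$, $\delta(G)$, and $\omega(G)$ for the number of edges, the
minimum degree, and the clique number of $G$. The Ramsey number $R(H,K_k)$ is
the least $N$ such that every graph on $N$ vertices contains a copy of $H$ or
an independent set of size $k$, and $R(r,k)=R(K_r,K_k)$. The theorem of
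Erd\H{o}s and Szekeres \cite{es} gives
\begin{equation}\label{erdos szekeres}
R(r,k)\le\binom{r+k-2}{k-1}\le r^{k-1}.
\end{equation}

Section \ref{main section} contains the entire proof of Theorems
\ref{main theorem} and \ref{lttz theorem}. Corollary \ref{clique corollary} is
proved in Section \ref{clique section} and Theorem \ref{sharper theorem} in
Section \ref{sharper section}. We close with remarks on the dependence on $r$.

\section{Edges in $K_r$-free graphs with no induced $K_{s,t}$}
\label{main section}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $I$ be an independent set of maximum size $\alpha$, and write
$d_I(v)=|N(v)\cap I|$. Say that a vertex $v$ \emph{selects} a nonempty set $S$
if
\[
S\subseteq N(v)\cap I
\qquad\text{and}\qquad
|S|=\min\{s,d_I(v)\}.
\]
Such a vertex has a neighbor in $I$, so it lies outside $I$. We count the
pairs $(v,S)$ in which $v$ selects $S$.

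\emph{Each set is selected by fewer than $R$ vertices.} Let $T$ be an
independent set of vertices that select $S$. If $|S|=s$, then $|T|<t$, since
$G$ has no induced $K_{s,t}$. If $|S|<s$, then $N(v)\cap I=S$ for all
$v\in T$, so $(I\setminus S)\cup T$ is independent, and the choice of $I$
gives $|T|\le|S|<s$. Thus the vertices that select $S$ contain no independent
set of size $k$ and no $K_r$, and there are fewer than $R$ of them.

\emph{Each vertex $v$ selects at least $(d_I(v)/s)^s$ sets.} It selects
$\binom{d_I(v)}{s}$ sets if $d_I(v)\ge s$, and one set if $0<d_I(v)<s$. If
$d_I(v)=0$, there is nothing to prove.

There are at most $\alpha^s$ nonempty subsets of $I$ of size at most $s$,
since each is the set of entries of some $s$-tuple from $I$. Also
$\sum_v d_I(v)=\sum_{x\in I}d(x)\ge\alpha\,\delta(G)$. Hence, by convexity,
\begin{equation}\label{double count}
R\alpha^s\ \ge\ \sum_{v\in V(G)}\left(\frac{d_I(v)}{s}\right)^s
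\ \ge\ n\left(\frac{\alpha\,\delta(G)}{sn}\right)^s.
\end{equation}
Cancelling $\alpha^s$ gives $\delta(G)\le sR^{1/s}n^{1-1/s}$.

The hypotheses pass to induced subgraphs. We may therefore delete all $n$
vertices one at a time, always taking one of minimum degree, and lose at most
$sR^{1/s}n^{1-1/s}$ edges at each step. This proves the bound on $e(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lttz theorem}]
By \eqref{erdos szekeres}, $R^{1/s}$ is at most $(r+t)^{t/s}$ if $k=t$, and at
most $r+s$ if $k=s$. Since $s\le4^s$, Theorem \ref{main theorem} gives
\[
e(G)\le n^{2-1/s}4^s\left((r+t)^{t/s}+(r+s)\right).\qedhere
\]
\end{proof}

\section{Counting cliques}\label{clique section}

\begin{proof}[Proof of Corollary \ref{clique corollary}]
Order the vertices as they were deleted in the proof of Theorem
\ref{main theorem}. Each has at most $D=sR^{1/s}n^{1-1/s}$ later neighbors. A
clique of order $m$ consists of its first vertex and $m-1$ later neighbors of
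that vertex, so $t_m(G)\le nD^{m-1}/(m-1)!$. This is the first bound.

Now let $s\le t$. Since $G$ has a vertex, $r\ge2$, and so
\[
\frac{m\,s^{m-1}}{(m-1)!}\le\sum_{j\ge0}\frac{(j+1)s^j}{j!}
=(s+1)\exp(s)\le(r+t)^{t/s}(r+s)^s.
\]
Together with $R\le(r+t)^t$, this gives \eqref{lttz cliques}.
\end{proof}

\section{Sharper results for general $H$}\label{sharper section}

\begin{proof}[Proof of Theorem \ref{sharper theorem}]
Let $G$ be an $H$-free graph on $n\ge1$ vertices with no induced $K_{s,t}$,
and put $Q=R(H-z,K_k)$. By deleting vertices as before, it suffices to show
that $\delta(G)\le3Q^{1/s}n^{1-1/s}$. Keep the definitions of Section
\ref{main section}, and note that no neighborhood in $G$ contains $H-z$.

If $\alpha<s$, then no neighborhood contains an independent set of size $k$
either. In this case $\delta(G)\le\min\{Q,n\}\le Q^{1/s}n^{1-1/s}$.

Suppose that $\alpha\ge s$. The vertices that select a set $S$ lie in the
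neighborhood of any one vertex of $S$. As before, they contain no independent
set of size $k$, so there are fewer than $Q$ of them. The number of choices
for $S$ is
\[
\sum_{j=1}^{s}\binom{\alpha}{j}
\le\left(\frac{\alpha}{s}\right)^s\left(1+\frac{s}{\alpha}\right)^{\alpha}
\le\left(\frac{3\alpha}{s}\right)^s.
\]
Thus \eqref{double count} holds with $Q(3\alpha/s)^s$ on the left, and the
required bound follows.
\end{proof}

\section{Concluding remarks}

Theorem \ref{sharper theorem} can be read as a lower bound on the clique
number. Let $t\ge s\ge2$, and let $G$ have $n$ vertices, average degree $d$,
and no induced $K_{s,t}$. Taking $H=K_{\omega(G)+1}$ and using
\eqref{erdos szekeres}, we obtain
\[
\omega(G)\ge\left(\frac{(d/6)^s}{n^{s-1}}\right)^{\frac{1}{t-1}}.
\]
The corresponding bound for general $s$ in \cite{lttz} has the smaller
exponent $s/(t(s+1)+s^2)$.

Among bounds of the form $Cn^{2-1/s}$ that hold for every $n$, Theorem
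\ref{main theorem} has the best possible dependence on $r$. This is shown by
Ramsey graphs, which were considered for $s=2$ in \cite{illingworth}. Let
$r\ge3$ and $k=\max\{s,t\}\ge2$, and take a graph $G$ on $n=R(r,k)-1$ vertices
with no $K_r$ and no independent set of size $k$. It has no induced $K_{s,t}$.
Since $n\ge2(k-1)$, Tur\'an's theorem \cite{turan} applied to the complement
gives
\[
e(G)\ge\frac n2\left(\frac{n}{k-1}-1\right)\ge\frac{n^2}{4k}
=\frac{(R(r,k)-1)^{1/s}}{4k}\,n^{2-1/s}.
\]
This example uses a single value of $n$ for each $r$. It does not determine
the best constant when $r$ is fixed and $n$ tends to infinity.

\begin{thebibliography}{99}

\bibitem{bcc}
M.\ Buci\'c, M.\ Chudnovsky, and J.\ Codsi,
Counting independent sets in structured graphs,
arXiv:2406.07799.

\bibitem{cx}
X.\ Cheng and Z.\ Xu,
Bollob\'as--Erd\H{o}s--Tuza conjecture for graphs with no induced $K_{s,t}$,
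arXiv:2405.18264.

\bibitem{es}
P.\ Erd\H{o}s and G.\ Szekeres,
A combinatorial problem in geometry,
\emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{ghs}
A.\ Gy\'arf\'as, A.\ Hubenko, and J.\ Solymosi,
Large cliques in $C_4$-free graphs,
\emph{Combinatorica} \textbf{22} (2002), 269--274.

\bibitem{holmsen}
A.\ F.\ Holmsen,
Large cliques in hypergraphs with forbidden substructures,
\emph{Combinatorica} \textbf{40} (2020), 527--537.

\bibitem{hmst}
Z.\ Hunter, A.\ Milojevi\'c, B.\ Sudakov, and I.\ Tomon,
K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families,
arXiv:2401.10853.

\bibitem{illingworth}
F.\ Illingworth,
Graphs with no induced $K_{2,t}$,
\emph{Electron. J. Combin.} \textbf{28} (2021), no.\ 1, P1.19.

\bibitem{kst}
T.\ K\H{o}v\'ari, V.\ T.\ S\'os, and P.\ Tur\'an,
On a problem of K.\ Zarankiewicz,
\emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{lttz}
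P.-S.\ Loh, M.\ Tait, C.\ Timmons, and R.\ M.\ Zhou,
Induced Tur\'an numbers,
\emph{Combin. Probab. Comput.} \textbf{27} (2018), 274--288;
arXiv:1610.06521.

\bibitem{ntt}
V.\ Nikiforov, M.\ Tait, and C.\ Timmons,
Degenerate Tur\'an problems for hereditary properties,
\emph{Electron. J. Combin.} \textbf{25} (2018), no.\ 4, P4.39.

\bibitem{spencer}
J.\ Spencer,
Asymptotic lower bounds for Ramsey functions,
\emph{Discrete Math.} \textbf{20} (1977), 69--76.

\bibitem{turan}
P.\ Tur\'an,
On an extremal problem in graph theory (in Hungarian),
\emph{Mat. Fiz. Lapok} \textbf{48} (1941), 436--452.

\end{thebibliography}

\end{document}
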